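\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Chunking Gambles: The Exact Price of Sunk-Cost Bias\\ for Sophisticated Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nobody likes to abandon something they have already paid for. How much can this reluctance cost a person who sees it coming? Kleinberg, Oren, Raghavan, and Sklar posed this question for stochastic task graphs. They showed that a sophisticated agent with sunk-cost bias $\lambda$ loses at most a $\lambda/(1+\lambda)$ fraction of the reward, and conjectured that, for $\lambda\le 1$, the worst graphs are fans. We prove the conjecture for every $\lambda>0$ and every number of nodes, and find the worst-case loss in closed form. Over all graphs, it is exactly a $\lambda(1+\lambda)^{-1-1/\lambda}$ fraction of the reward. The worst graph matches the geometric chunking that Halpern and Saraf designed to help present-biased agents. Applied to a gamble, it leaves the agent indifferent about quitting at every step. We then show that the same constant governs computation: it is PSPACE-hard to tell whether the agent loses nothing or loses almost the worst-case amount. Finally, we extend the bound to agents with coarse memory, tasks with several actions, and nonlinear biases.
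\end{abstract}

\section{Introduction}

Nobody likes to abandon something they have already paid for. People who know this about themselves may refuse to start a worthwhile project, for fear that they will be unable to drop it when it goes badly. How much can this cost them? We answer this question exactly in the stochastic model of \emph{sunk-cost bias} introduced by Kleinberg, Oren, Raghavan, and Sklar~\cite{kors}.

In that model, a project is a directed acyclic graph with a start $s$ and a target $t$ that carries a reward $R$. At each node, the agent either quits or pays the node's cost and moves to a random successor. An unbiased agent continues when doing so has nonnegative expected payoff. An agent with bias $\lambda$ who has already spent $K$ feels that quitting would cost $\lambda K$, and so accepts any expected payoff of at least $-\lambda K$. A \emph{sophisticated} agent predicts their own later decisions correctly. Such an agent never has a negative expected payoff at the start, but may get nothing from a profitable project; Figure~\ref{fig:example} gives an example. We write $\pi_o$ and $\pi_s$ for the expected payoffs of the unbiased and the sophisticated agent, and call $\pi_o-\pi_s$ the \emph{loss}.

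\begin{figure}[h]
\centering
\begin{tikzpicture}[->,>=stealth,n/.style={circle,draw,minimum size=1.35cm,inner sep=1pt}]
\node[n] (a) at (0,0) {$v_1;20$};
\node[n] (b) at (3.5,0) {$v_2;25$};
\node[n] (c) at (7,0) {$v_3;125$};
\node[n] (t) at (3.5,-2.2) {$t$};
\draw (a) -- node[above] {$3/5$} (b);
\draw (b) -- node[above] {$3/5$} (c);
\draw (a) -- node[below left] {$2/5$} (t);
\draw (b) -- node[right] {$2/5$} (t);
\draw (c) -- node[below right] {$1$} (t);
\end{tikzpicture}
\caption{Nodes are labeled with costs and edges with probabilities; $s=v_1$ and $R=80$. An unbiased agent tries twice and then quits, earning $16.2$ in expectation. An agent with $\lambda=1$ who reaches $v_3$ has spent $45$, and so accepts the payoff $80-125=-45$. Knowing this, they value continuing at $-20$ at $v_2$ and at $0$ at $v_1$. They are indifferent at every node, and earn nothing.}
\label{fig:example}
\end{figure}

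Kleinberg et al.~\cite{kors} proved that the loss is at most $\frac{\lambda}{1+\lambda}R$, and gave evidence that this bound is not tight. They conjectured that, for $0\le\lambda\le1$, the worst graphs are \emph{fans}, which consist of a path together with an edge from each of its nodes to $t$. For fans they proved the bound $\lambda R/e$. They also showed that computing the sophisticated agent's policy is \#P-hard. To our knowledge, these have remained the best results.

We determine the worst-case loss. The \emph{depth} of a graph is the largest number of edges on a path from $s$. Define
\begin{equation}\label{eq:L}
L_d(\lambda)=\frac{\lambda}{1+\lambda}\left(1-\frac{(1+\lambda)^{1/d}-1}{\lambda}\right)^{d},
\qquad
L(\lambda)=\frac{\lambda}{(1+\lambda)^{1+1/\lambda}} .
\end{equation}
We show that the largest loss among graphs of depth at most $d$ is exactly $L_d(\lambda)R$, and that a fan with $d+1$ nodes attains it. Thus the conjecture holds for every $\lambda>0$ and every graph size. The supremum over all graphs is $L(\lambda)R$, which is strictly below both earlier bounds. At $\lambda=1$, for instance, the earlier bounds are $R/2$ in general and $R/e$ for fans, while the true value is $R/4$.

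Our construction parallels an idea developed for a different bias. In the model of Kleinberg and Oren~\cite{ko}, a present-biased agent multiplies the cost of the current step by a factor $b>1$. Halpern and Saraf~\cite{hs} help such an agent by breaking a step into \emph{chunks}, while leaving the agent's other options open after each chunk. They show that, on a shortest path, the best chunking gives every chunk the same perceived cost, which makes the chunks grow geometrically. (Kleinberg and Oren had solved the case of a graph with a single edge.) We observe that, on a suitable fan, the condition under which a sunk-cost agent continues is the condition under which a present-biased agent completes a chunk. The same chunking therefore keeps the sunk-cost agent going. Here that is harmful, because the agent accumulates sunk cost that a final step can exploit. We then prove that no graph does more harm than this chunking.

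Several other lines of work are relevant. The sunk-cost effect was documented by Thaler~\cite{thaler} and by Arkes and Blumer~\cite{ab}, and the treatment of sophistication follows O'Donoghue and Rabin~\cite{or}. Kleinberg, Oren, and Raghavan~\cite{kor} introduced the term $\lambda K$ in a deterministic model that combines sunk-cost bias with present bias. Fans are also the extremal graphs for naive present bias~\cite{ko,tang}, although those results concern deterministic graphs and are proved differently. Our hardness proof builds on the reduction in~\cite{kors}, which stores a subset sum in the agent's sunk cost. It also uses subset-sum games~\cite{travers,fj}, which Haase and Kiefer~\cite{hk} applied to budget problems in Markov decision processes. The new point is that a sequence of decisions to quit or continue can simulate both players.

Section~2 defines the model. In Section~3, we chunk a single gamble and obtain the worst-case fans. In Section~4, we prove the matching bound for all task graphs. In Section~5, we show that the agent's behavior is PSPACE-complete to predict, and that $L(\lambda)R/2$ is the threshold for approximating their payoff. Section~6 treats more general agents and tasks.

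\section{Sunk-Cost Model}

We use the model of~\cite{kors}. A \emph{task graph} is a finite directed acyclic graph with a start $s$ and a target $t$. Nodes with no outgoing edges are \emph{terminal}. The target is terminal and pays $R>0$; any other terminal node is a \emph{dead end} and pays $0$. Each nonterminal node $u$ has a cost $c(u)\ge0$ and a distribution $p(u,\cdot)$ on its successors. We scale payoffs so that $R=1$. We fix $\lambda>0$, and abbreviate the quantities in~\eqref{eq:L} to $L_d$ and $L$.

At a terminal node, every agent receives what that node pays. At other nodes, the unbiased agent's expected payoff is
\[
\pi_o(u)=\max\Big\{0,\ \sum_v p(u,v)\,\pi_o(v)-c(u)\Big\}.
\]
A sophisticated agent at $u$ with sunk cost $K$ values continuing at
\[
W(u,K)=\sum_v p(u,v)\,\pi_s\big(v,K+c(u)\big)-c(u).
\]
If $W(u,K)\ge-\lambda K$, they continue, and $\pi_s(u,K)=W(u,K)$. Otherwise they quit, and $\pi_s(u,K)=0$. We write $\pi_o=\pi_o(s)$ and $\pi_s=\pi_s(s,0)$. Note that $0\le\pi_s\le\pi_o$.

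Three features of the model deserve comment. First, payoffs are \emph{actual} payoffs. The term $\lambda K$ affects the agent's decisions but is never paid. As a result, $\pi_s(u,K)$ is discontinuous in $K$, and the agent is not maximizing any single objective.

Second, the cost of a step does not depend on its outcome. The agent pays for a gamble whether or not it succeeds. Our upper bound relies on this.

Third, ties are broken in favor of continuing. Our bounds do not depend on this convention, and in fact the upper bound needs very little information about the agent. A \emph{history} is a path starting at $s$, and a \emph{plan} says whether to continue after each history that ends at a nonterminal node. Given a plan and such a history $h$, let $K(h)$ be the cost spent so far, and let $W(h)$ be the expected future payoff from continuing now and following the plan afterwards. Let $\pi(h)$ be $W(h)$ if the plan continues and $0$ if it quits. If $h$ ends at a terminal node, $\pi(h)$ is what that node pays. We call a plan \emph{admissible} if it continues only when $W(h)\ge-\lambda K(h)$, and quits only when $W(h)\le0$. In either case,
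\begin{equation}\label{eq:adm}
\pi(h)\ \ge\ \max\{W(h),\,-\lambda K(h)\}.
\end{equation}
The sophisticated agent's plan is admissible under every tie-breaking rule. So is the plan of a sophisticated agent whose bias varies with the history but stays in $[0,\lambda]$.

\section{Optimal Gamble-Chunking}

In this section we construct graphs with a large loss. The basic component is a \emph{trap}: a node that leads to $t$ with certainty, at cost $1+\lambda K$, where $K>0$ is the sunk cost on arrival. The unbiased agent quits at a trap. The biased agent continues and receives $-\lambda K$, the worst payoff that they will accept.

\subsection{A single gamble}

Suppose that the agent pays $c\in(0,1)$ for a gamble that reaches $t$ with probability $p$, and otherwise leads to a trap. The sophisticated agent values the gamble at $p-c-(1-p)\lambda c$. This is $0$ when $p=(1+\lambda)c/(1+\lambda c)$, and the loss is then
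\[
p-c=\frac{\lambda c(1-c)}{1+\lambda c}.
\]
The best choice of $c$ gives $(2+\lambda-2\sqrt{1+\lambda})/\lambda$, which equals $L_2$. This is the three-node case analyzed in~\cite{kors}. For $\lambda=1$ the loss is about $0.172$, whereas the two gambles of Figure~\ref{fig:example} give $16.2/80=0.2025$. So splitting a gamble can increase the loss.

\subsection{Splitting a gamble into chunks}

Now use $k$ chunks with costs $c_1,\dots,c_k$, each succeeding with probability $p$, followed by a trap. The agent may quit after any failure. Let $K_i=c_1+\dots+c_i$, with $K_0=0$. Suppose that the agent's payoff after chunk $i$ fails is $-\lambda K_i$. They then attempt chunk $i$ if and only if
\[
p-(1-p)\lambda K_i-c_i\ \ge\ -\lambda K_{i-1}.
\]
Setting $b=(1+\lambda)/(\lambda p)$, we can rearrange this as
\begin{equation}\label{eq:pb}
b\,c_i+\sum_{j>i}c_j\ \le\ K_k+\frac1\lambda .
\end{equation}
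The left side is the perceived cost of chunk $i$ for an agent with present bias $b$, and the right side does not depend on $i$. Halpern and Saraf~\cite[Theorem~1]{hs} show that the left side is the same for all $i$ when the chunks grow by the factor $q=b/(b-1)$, and that its value is then $K_k/(1-q^{-k})$. Equality in~\eqref{eq:pb} thus calls for $\lambda K_k=q^k-1$.

This agrees with the following construction, which we verify directly. For an integer $k\ge1$ and $1<q<1+\lambda$, let $F(k,q)$ be the fan on $s=v_1,\dots,v_{k+1}$ and $t$ with
\[
c_i=\frac{(q-1)\,q^{i-1}}{\lambda},\qquad K_i=\frac{q^i-1}{\lambda},\qquad p=\frac{(1+\lambda)(q-1)}{\lambda q}.
\]
For $i\le k$, node $v_i$ costs $c_i$, and leads to $t$ with probability $p$ and to $v_{i+1}$ otherwise. Node $v_{k+1}$ is a trap, with cost $1+\lambda K_k=q^k$. It is convenient to write
\[
g(q)=\frac{1+\lambda-q}{\lambda}.
\]
Then $1-p=g(q)/q$, so $0<p<1$. Up to scaling, Figure~\ref{fig:example} is $F(2,5/4)$.

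\begin{lemma}\label{lem:fan}
In $F(k,q)$ we have $W(v_i,K_{i-1})=-\lambda K_{i-1}$ for $1\le i\le k+1$, so $\pi_s=0$. The plan that quits only at $v_{k+1}$ earns
\[
\Lambda(k,q):=(1-p)^k\lambda K_k=g(q)^k\,(1-q^{-k}).
\]
\end{lemma}

\begin{proof}
We use backward induction. At the trap, $W(v_{k+1},K_k)=1-q^k=-\lambda K_k$. Suppose that the claim holds at $v_{i+1}$, so the agent continues there and receives $-\lambda K_i$. Since $p(1+\lambda K_i)=pq^i=(1+\lambda)c_i$,
\[
W(v_i,K_{i-1})=p-(1-p)\lambda K_i-c_i=-\lambda K_i+(1+\lambda)c_i-c_i=-\lambda K_{i-1}.
\]
Thus the plan that always continues earns $0$. It reaches the trap with probability $(1-p)^k$ and loses $\lambda K_k$ there. Quitting at the trap saves exactly that amount.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $d\ge2$, the fan $F(d-1,(1+\lambda)^{1/d})$ has depth $d$, has $d+1$ nodes, and satisfies $\pi_s=0$ and $\pi_o\ge L_d$.
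\end{theorem}

\begin{proof}
With $k=d-1$ and $q^d=1+\lambda$, we have $1-q^{-k}=1-\frac{q}{1+\lambda}=\frac{\lambda}{1+\lambda}\,g(q)$. By Lemma~\ref{lem:fan}, $\pi_o\ge\Lambda(k,q)=\frac{\lambda}{1+\lambda}\,g(q)^d=L_d$.
\end{proof}

The ties in this fan are easy to remove. If we add a small $\eta>0$ to the cost of $v_1$, the extra sunk cost makes the agent strictly prefer to continue at every later node, and they strictly prefer not to start. The loss is then at least $L_d-\eta$.

\section{The Worst Case over All Task Graphs}

A general task graph has much more freedom than a fan. It can branch, reveal information gradually, and reach one node with many different sunk costs. We now show that none of this increases the loss.

The loss at a node is awkward to bound directly, because the agent's payoff jumps when their decision changes. We instead compare the two agents' \emph{shortfalls}, $1-\pi$ and $1-\pi_o$. The bound we prove is linear in the shortfalls, so it survives averaging over successors.

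\subsection{Graphs of bounded depth}

For $z\ge1$, let $w_0(z)=0$, and for $d\ge1$ let
\[
w_d(z)=\frac{\lambda}{1+\lambda}\;g\!\left(\Big(\frac{1+\lambda}{z}\Big)^{1/d}\right)^{d}.
\]
We will take $z=1+\lambda K$, the largest shortfall that an agent with sunk cost $K$ accepts. The argument of $g$ lies in $(0,1+\lambda]$, so $w_d(z)\ge0$. Also, $w_d(1)=L_d$ and $w_1(z)=1-1/z$. The next lemma expresses the optimality of geometric chunks: no choice of first step improves on them.

\begin{lemma}\label{lem:w}
For all $d\ge1$, $z\ge1$, and $x\in[0,1]$,
\begin{equation}\label{eq:step}
(1-x)\;w_{d-1}\big(z(1+\lambda x)\big)\ \le\ w_d(z).
\end{equation}
In particular, $w_d(z)$ is nondecreasing in $d$, and $w_d(z)\ge1-1/z$.
\end{lemma}

\begin{proof}
The case $d=1$ holds because $w_0=0$. For $d\ge2$, set
\[
q_1=1+\lambda x,\qquad q_2=\dots=q_d=\Big(\frac{1+\lambda}{z\,q_1}\Big)^{1/(d-1)}.
\]
These numbers lie in $(0,1+\lambda]$, and their product is $(1+\lambda)/z$. Since $g(q_1)=1-x$, the left side of~\eqref{eq:step} is $\frac{\lambda}{1+\lambda}\prod_i g(q_i)$. On $(0,1+\lambda]$, the function $g$ is affine, decreasing, and nonnegative. Two applications of the AM--GM inequality therefore give
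\[
\prod_{i=1}^d g(q_i)\ \le\ g\Big(\frac1d\sum_{i=1}^d q_i\Big)^{d}\ \le\ g\Big(\Big(\prod_{i=1}^d q_i\Big)^{1/d}\Big)^{d},
\]
which proves~\eqref{eq:step}. The last two claims follow by taking $x=0$.
\end{proof}

\begin{lemma}\label{lem:main}
Fix an admissible plan. Let $h$ be a history ending at $u$, let $z=1+\lambda K(h)$, and suppose that every path from $u$ has at most $d$ edges. Then
\[
1-\pi_o(u)\ \ge\ \big(1-w_d(z)\big)\big(1-\pi(h)\big).
\]
\end{lemma}

\begin{proof}
Write $S=1-\pi(h)$ and $S_o=1-\pi_o(u)$. No payoff exceeds $1$, so all shortfalls are nonnegative. If $u$ is terminal, then $S=S_o$, and the claim follows from $w_d(z)\ge0$. This covers $d=0$, and we proceed by induction on $d$.

Let $u$ be nonterminal, and let $c=c(u)$. Define
\[
Y=\sum_v p(u,v)\big(1-\pi(hv)\big),
\]
where $hv$ is $h$ extended by $v$. Then $1-W(h)=c+Y$, so~\eqref{eq:adm} says that
\begin{equation}\label{eq:two}
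S\le z\qquad\text{and}\qquad S\le c+Y.
\end{equation}

\paragraph{Case 1: $\pi_o(u)=0$.} By Lemma~\ref{lem:w} and~\eqref{eq:two}, $(1-w_d(z))S\le S/z\le1=S_o$.

\paragraph{Case 2: $\pi_o(u)>0$.} The unbiased agent continues, so $c\le1\le z$. Let $x=c/z\in[0,1]$. At every successor $v$, we have $1+\lambda K(hv)=z(1+\lambda x)$. Let
\[
\theta=\min\big\{1,\ w_{d-1}\big(z(1+\lambda x)\big)\big\}\in[0,1].
\]
Then $1-\pi_o(v)\ge(1-\theta)(1-\pi(hv))$ for every successor $v$. This is trivial if $\theta=1$, and is the inductive hypothesis otherwise. Averaging over $v$, we get
\begin{align*}
S_o&\ge c+(1-\theta)Y\\
&=\theta xz+(1-\theta)(c+Y)\\
&\ge\theta xS+(1-\theta)S &&\text{by \eqref{eq:two}}\\
&=\big(1-(1-x)\theta\big)S\\
&\ge\big(1-w_d(z)\big)S &&\text{by \eqref{eq:step}.}\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:upper}
In a task graph of depth at most $d$, where $d\ge1$, the payoff $\pi$ of every admissible plan satisfies
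\[
\pi_o-\pi\ \le\ L_d\,(1-\pi)\ \le\ L_d .
\]
In particular, this holds for $\pi=\pi_s$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:main} at $s$, where $z=1$, and rearrange. The second inequality holds because $\pi\ge0$ by~\eqref{eq:adm}.
\end{proof}

We can now settle the conjecture of Kleinberg et al.

\begin{corollary}\label{cor:fan}
For every $\lambda>0$ and $n\ge3$, the largest loss among task graphs with $n$ nodes is exactly $L_{n-1}$, and a fan attains it.
\end{corollary}

\begin{proof}
A graph with $n$ nodes has depth at most $n-1$. Combine Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

\subsection{Graphs of arbitrary depth}

Without a bound on the depth, we can describe all the payoffs that the two agents can have.

\begin{corollary}\label{cor:all}
The supremum of the loss over all task graphs is $L=\lambda(1+\lambda)^{-1-1/\lambda}$. Moreover, the closure of the set of achievable pairs $(\pi_o,\pi_s)$ is the triangle with corners $(0,0)$, $(L,0)$, and $(1,1)$.
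\end{corollary}

\begin{proof}
By Lemma~\ref{lem:w}, $L_d$ is nondecreasing in $d$. Since $d((1+\lambda)^{1/d}-1)\to\ln(1+\lambda)$, its limit is $\frac{\lambda}{1+\lambda}e^{-\ln(1+\lambda)/\lambda}=L$. This proves the first claim.

Every achievable pair satisfies $0\le\pi_s\le\pi_o$ and $\pi_o-\pi_s\le L(1-\pi_s)$, and these inequalities define the triangle. Conversely, take a start node of cost $0$ that leads at random to a dead end, to the fan of Theorem~\ref{thm:lower}, or to $t$. This achieves any convex combination of $(0,0)$, $(L_d,0)$, and $(1,1)$. Now let $d\to\infty$.
\end{proof}

Since $\ln(1+\lambda)>\lambda/(1+\lambda)$, we have $L<\lambda/e$ for every $\lambda>0$. So the bound that was known for fans holds strictly in all graphs. The ratio of $L$ to $\lambda/e$ tends to $1$ as $\lambda\to0$, in line with the asymptotic tightness shown in~\cite{kors}. Table~\ref{tab:values} compares the bounds.

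\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
& $\lambda=1/3$ & $\lambda=1/2$ & $\lambda=1$ & $\lambda=2$\\
\midrule
Upper bound for all graphs~\cite{kors} & $0.250$ & $0.333$ & $0.500$ & $0.667$\\
Upper bound for fans, $\lambda\le1$~\cite{kors} & $0.123$ & $0.184$ & $0.368$ & --\\
Exact value for all graphs & $0.105$ & $0.148$ & $0.250$ & $0.385$\\
\bottomrule
\end{tabular}
\caption{The worst-case loss, as a fraction of the reward.}
\label{tab:values}
\end{table}

\section{Predicting the Agent's Payoff}

We can compute $\pi_o$ in polynomial time by backward induction, and we now know that $\pi_s\in[\pi_o-L,\pi_o]$. Can an efficient algorithm locate $\pi_s$ more precisely? We show that in the worst case it cannot. In this section, $\lambda$ is a fixed positive rational, and costs and probabilities are rationals written in binary.

\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is PSPACE-hard to distinguish the following two kinds of task graphs:
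\begin{enumerate}
\item[(a)] $\pi_o>L-\eps$, the sophisticated agent continues at $s$, and $\pi_s=\pi_o$;
\item[(b)] $\pi_o>L-\eps$, the sophisticated agent quits at $s$, and $\pi_s=0$.
\end{enumerate}
Deciding whether the sophisticated agent continues at $s$ is PSPACE-complete.
\end{theorem}

\begin{proof}[Proof Sketch]
Consider a node from which no reward can be reached, and whose cost is slightly below $\lambda K$. The agent will pay this cost, unless they foresee paying another such cost at a successor. So the agent continues exactly when they would continue at none of the successors. This is the rule that defines winning positions in a two-player game. We build a layered graph of such nodes, and record the players' moves in the low-order digits of the sunk cost. We then use this graph in place of the trap of $F(k,q)$. The winner of the game determines whether the agent falls into the trap. Appendix~\ref{app:hard} gives the full proof.
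\end{proof}

\begin{corollary}\label{cor:approx}
For every constant $\alpha>L/2$, we can approximate $\pi_s$ within additive error $\alpha$ in polynomial time. For every constant $\alpha<L/2$, doing so is PSPACE-hard.
\end{corollary}

\begin{proof}
For the first claim, output $\pi_o-\alpha'$ for a rational $\alpha'\in[L/2,\alpha]$. For the second, apply Theorem~\ref{thm:hard} with $L-\eps>2\alpha$.
\end{proof}

\section{More General Agents and Tasks}

\subsection{Agents with coarse memory}

No real agent solves a PSPACE-hard problem before starting a project, and Kleinberg et al.~\cite{kors} ask what heuristics an agent might use instead. One simple heuristic is to remember only the leading digits of the sunk cost. This makes sophistication tractable and preserves our guarantee. The proof is in Appendix~\ref{app:ext}.

\begin{proposition}\label{prop:coarse}
Given a task graph with rational data and $\eps\in(0,1)$, we can compute, in time polynomial in the input size and $1/\eps$, a representation of a plan with the following property. After each history $h$, the plan continues if and only if $W(h)\ge-\lambda\tilde K(h)$, where $(1-\eps)K(h)\le\tilde K(h)\le K(h)$. Its loss is at most $L_d$, where $d$ is the depth of the graph.
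\end{proposition}

This is consistent with Theorem~\ref{thm:hard}, since the plan's payoff need not be close to $\pi_s$.

\subsection{Tasks with several actions}

Suppose that each nonterminal node offers finitely many actions, each with its own cost and distribution on successors. The task is then a general acyclic Markov decision process with nonnegative costs and a reward at $t$. The sophisticated agent finds an action $a$ that maximizes the continuation payoff $W(h,a)$, and takes it if $W(h,a)\ge-\lambda K(h)$. Otherwise they quit.

\begin{corollary}
With several actions, the largest loss at depth $d$ is still $L_d$.
\end{corollary}

\begin{proof}
Whether or not the agent continues, $\pi(h)\ge\max\{W(h,a),-\lambda K(h)\}$ for every action $a$. So the proof of Lemma~\ref{lem:main} applies, if in Case~2 we take $c$ and $p(u,\cdot)$ from the action that the unbiased agent chooses. The lower bound is Theorem~\ref{thm:lower}.
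\end{proof}

\subsection{Nonlinear biases}

The reluctance to quit need not be proportional to the amount spent. Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\varphi(0)=0$. Suppose that the sophisticated agent continues if and only if $W(u,K)\ge-\varphi(K)$. The following theorem is also proved in Appendix~\ref{app:ext}.

\begin{theorem}\label{thm:nonlinear}
The supremum of the loss over all task graphs equals its supremum over fans, and is
\[
\sup_{M\ge0}\ \frac{\varphi(M)}{1+\varphi(M)}\,\exp\left(-\int_0^M\frac{dy}{1+\varphi(y)}\right).
\]
\end{theorem}

For $\varphi(K)=\lambda K$, the supremum is attained at $M=1$ and equals $L$. So in the limit, the worst project lets the agent sink the entire value of the reward before they reach the trap.

\section{Conclusion}

We have found the exact worst-case loss of a sophisticated agent with sunk-cost bias, for every strength of bias and every graph size. Fans are the worst graphs, as Kleinberg et al.\ conjectured, and the worst fan is a geometric chunking of a single gamble. The resulting constant also marks the limit of efficient prediction. Small early steps followed by larger ones help a present-biased agent finish a task. The same structure makes it hardest for an agent with sunk-cost bias to profit from a risky one.

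Two questions seem especially natural. First, what is the worst-case loss of an agent who has both biases, as in~\cite{kor}, in a stochastic task graph? Chunking could then help and hurt at once, so a designer may face a real tradeoff. Second, our proof uses the fact that the agent predicts their future decisions correctly, while a naive agent can lose an exponential amount~\cite{kors}. How does the loss grow as the agent increasingly underestimates their own bias?

\appendix

\section{Hardness Proofs}\label{app:hard}

A \emph{subset-sum game} consists of an even number $m$ of pairs of nonnegative integers $(a_{i,0},a_{i,1})$, not all zero, and a target $T\ge1$. In round $i$, one of the two numbers in pair $i$ is chosen. The first player chooses in odd rounds, and the second player in even rounds. The second player wins if the chosen numbers sum to $T$.

Deciding the winner is known to be PSPACE-hard~\cite{travers,fj}. We recall the reduction from quantified 3-CNF formulas, whose truth is PSPACE-complete~\cite{sm}. Number the clauses $1,\dots,r$. Each variable, in quantifier order, gets a round, played by the first player if the variable is universal and by the second otherwise. The number for a truth value is the sum of $10^j$ over the clauses $j$ that this value satisfies. The second player then gets two rounds with the pair $(0,10^j)$ for each clause $j$. Rounds with the pair $(0,0)$ are inserted so that the players alternate and $m$ is even. Finally, $T=3\sum_j10^j$. There are no carries, and digit $j$ can be brought to $3$ exactly when clause $j$ is satisfied. So the second player wins if and only if the formula is true.

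\begin{lemma}\label{lem:gadget}
Fix rationals $\kappa_0>0$ and $\gamma\in(0,1/4]$. Given a subset-sum game, we can construct in polynomial time a graph with a root $u_0$, from which $t$ is unreachable, such that
\[
\pi_s(u_0,\kappa_0)=
\begin{cases}
-(1-\gamma)\lambda\kappa_0&\text{if the second player wins,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $A$ be the sum of all the numbers $a_{i,\beta}$, and set
\[
\omega=\frac{\kappa_0}{2A}\min\{\gamma\lambda,\,1/8\},\qquad \kappa_i=\kappa_0\big(1+(1-\gamma)\lambda\big)^i .
\]
The graph has a dead end, and two kinds of nodes arranged in levels.
\begin{itemize}
\item A \emph{gate} at level $i$ with weight $a$ costs $(1-\gamma)\lambda\kappa_i+\omega a$. It has one or two successors at level $i+1$, which are equally likely.
\item A \emph{test} at level $i$ with integer threshold $\tau\ge1$ costs $\lambda(\kappa_i+\omega(\tau-\frac12))$, and leads to the dead end.
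\end{itemize}
The root $u_0$ is a gate of weight $0$ at level $0$. For $1\le i\le m$, level $i$ consists of gates $u_{i,0}$ and $u_{i,1}$, with weights $a_{i,0}$ and $a_{i,1}$. For $i<m$, each gate at level $i$ has both gates at level $i+1$ as successors. Each gate at level $m$ has two successors: a test with threshold $T+1$, and a gate $\nu$ of weight $0$. The only successor of $\nu$ is a test with threshold $T$. All these numbers have polynomial length.

Start at $u_0$ with sunk cost $\kappa_0$. Any path to a node at level $i$ arrives with sunk cost $K=\kappa_i+\omega\sigma$, where $\sigma\in[0,A]$ is the total weight of the earlier gates on the path. Call the node \emph{active} for that path if the agent would continue there. All payoffs in the graph are nonpositive, and an inactive node has payoff $0$. An active node at level $i$ has payoff at most minus its cost, and hence at most $-(1-\gamma)\lambda\kappa_i$.

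A test is active if and only if $\sigma\ge\tau-\frac12$, that is, $\sigma\ge\tau$. We claim that a gate is active if and only if none of its successors is active. Consider a gate at level $i$ with weight $a$. If no successor is active, then, since $\omega a<\gamma\lambda\kappa_0$,
\[
W=-(1-\gamma)\lambda\kappa_i-\omega a>-\lambda\kappa_i\ge-\lambda K .
\]
If some successor is active, it is reached with probability at least $1/2$. Since $\kappa_{i+1}\ge\kappa_i$ and $\omega\sigma<\kappa_0/8$,
\[
W\le-\tfrac32(1-\gamma)\lambda\kappa_i\le-\tfrac98\lambda\kappa_i<-\lambda K .
\]
This proves the claim.

A path through levels $1,\dots,m$ specifies a play of the game. Let $\sigma^*$ be the sum of the numbers chosen in that play. The test with threshold $T+1$ is active when $\sigma^*>T$, and $\nu$ is active when $\sigma^*<T$. So the gate at level $m$ is active exactly when $\sigma^*=T$, that is, when the player who moved last has won. By backward induction and the claim, a gate at level $i\in\{1,\dots,m\}$ is active exactly when the player who made move $i$ can force a win from the resulting position. Hence $u_0$ is active exactly when the first player has no winning opening move. In that case no successor of $u_0$ is active, so its payoff is $-(1-\gamma)\lambda\kappa_0$. Otherwise its payoff is $0$.
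\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that $\eps<L$. By Corollary~\ref{cor:all} and the continuity of $\Lambda(k,\cdot)$, we can choose $k\ge1$ and a rational $q$ with $1<q\le(1+\lambda)^{1/(k+1)}$ such that $\Lambda:=\Lambda(k,q)>L-\eps$. Choose a rational $\eta\in(0,K_k/3]$ with $\Lambda-\eta>L-\eps$. These constants depend only on $\lambda$ and $\eps$.

Apply Lemma~\ref{lem:gadget} with $\kappa_0=K_k+\eta$ and $\gamma=\eta/\kappa_0\le1/4$, so that $(1-\gamma)\lambda\kappa_0=\lambda K_k$. In $F(k,q)$, add $\eta$ to the cost of $v_1$, and replace the trap $v_{k+1}$ by the root $u_0$. The agent now reaches $v_i$, for $2\le i\le k$, with sunk cost $K_{i-1}+\eta$, and reaches $u_0$ with sunk cost $\kappa_0$.

The unbiased agent has payoff $0$ at $u_0$. For $i\le k$ we have $c_i=pq^i/(1+\lambda)<p$, so they continue at $v_2,\dots,v_k$. By Lemma~\ref{lem:fan}, they value continuing at $v_1$ at $\Lambda-\eta>0$. So $\pi_o=\Lambda-\eta>L-\eps$, whoever wins the game.

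Suppose that the second player wins. The sophisticated agent's payoff at $u_0$ is $-\lambda K_k$, as at the original trap. By the backward induction in Lemma~\ref{lem:fan}, they value continuing at $v_i$, for $2\le i\le k$, at $-\lambda K_{i-1}>-\lambda(K_{i-1}+\eta)$, and so continue. At $v_1$ they value continuing at $-\eta$, and so quit. This is case~(b).

Suppose that the first player wins. The sophisticated agent's payoff at $u_0$ is then $0$, the same as the unbiased agent's. By backward induction, the two agents assign the same positive value to continuing at each of $v_k,\dots,v_1$. So $\pi_s=\pi_o$, which is case~(a). No ties occur in either case.

It remains to show membership in PSPACE. We evaluate the recurrence for $\pi_s(u,K)$ depth first. In a graph with $n$ nodes, the recursion has depth at most $n$. Let $D$ be the product of all the denominators in the input. Every sunk cost and payoff that arises is an integer multiple of $D^{-n}$, with absolute value at most $1+\sum_uc(u)$. So polynomial space suffices.
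\end{proof}

\section{Proofs for More General Agents}\label{app:ext}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
Let $n$ be the number of nodes, and let $\ell=\lceil\log_2(2n/\eps)\rceil$. The agent stores a number $\tilde K$, initially $0$. After paying a cost $c$, they replace $\tilde K$ by $\tilde K+c$, rounded down to $\ell$ significant binary digits. Each rounding multiplies the number by at least $1-2^{1-\ell}\ge1-\eps/n$. By induction along the path,
\[
(1-\eps)K\le(1-\eps/n)^nK\le\tilde K\le K.
\]

The stored number never decreases. So its nonzero values lie between half the smallest positive cost and the sum of all costs. Each interval $[2^j,2^{j+1})$ contains $2^{\ell-1}=O(n/\eps)$ possible values, and hence there are polynomially many states $(u,\tilde K)$.

We process the states in reverse topological order of $u$. At each state, we compute the payoff $W$ from continuing, using the true cost $c(u)$ and the payoffs already computed for the successor states. The plan continues if and only if $W\ge-\lambda\tilde K$. The numbers have polynomial length, as in the proof of Theorem~\ref{thm:hard}. Future decisions depend on the history only through the state, so $W$ is exactly $W(h)$. Since $0\le\tilde K\le K$, the plan is admissible, and Theorem~\ref{thm:upper} bounds its loss.
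\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Let $z(K)=1+\varphi(K)$, and define
\[
w(K)=\sup_{M\ge K}\Big(1-\frac1{z(M)}\Big)\exp\left(-\int_K^M\frac{dy}{z(y)}\right)\in[0,1].
\]
We must show that the supremum of the loss is $w(0)$.

For the upper bound, taking $M=K$ shows that $w(K)\ge1-1/z(K)$. Since $z$ is nondecreasing, for $0\le c\le1$ we also have
\[
\Big(1-\frac{c}{z(K)}\Big)w(K+c)\ \le\ \exp\left(-\int_K^{K+c}\frac{dy}{z(y)}\right)w(K+c)\ \le\ w(K).
\]
These two inequalities replace those of Lemma~\ref{lem:w}. The agent's shortfall satisfies~\eqref{eq:two} with $z=z(K)$. So the proof of Lemma~\ref{lem:main}, with $x=c/z(K)$ and $\theta=w(K+c)$ in Case~2, gives
\[
1-\pi_o(u)\ge\big(1-w(K)\big)\big(1-\pi_s(u,K)\big).
\]
At the start, this yields $\pi_o-\pi_s\le w(0)(1-\pi_s)\le w(0)$.

For the lower bound, fix $M>0$ and an integer $k>M$. Let $c=M/k$ and $z_i=z(ic)$, so that $z_0=1$. Take a fan in which $v_i$, for $i\le k$, costs $c$ and leads to $v_{i+1}$ with probability $f_i=(z_{i-1}-c)/z_i\in(0,1)$, and to $t$ otherwise. The last node $v_{k+1}$ costs $z_k$ and leads to $t$.

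The shortfall from continuing at $v_{k+1}$ is $z_k$. By backward induction, the shortfall from continuing at $v_i$ is $c+f_iz_i=z_{i-1}$. So the agent is indifferent at every node, and $\pi_s=0$. The plan that quits only at $v_{k+1}$ earns
\[
(z_k-1)\prod_{i=1}^kf_i=\Big(1-\frac1{z(M)}\Big)\prod_{i=1}^k\Big(1-\frac{c}{z_{i-1}}\Big).
\]
The sum $\sum_ic/z_{i-1}$ is a Riemann sum for $\int_0^Mdy/z(y)$, and $\sum_i(c/z_{i-1})^2\le M^2/k$. So as $k\to\infty$, the last product tends to $\exp(-\int_0^Mdy/z(y))$. Taking the supremum over $M$ completes the proof.
\end{proof}

\end{document}
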